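\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\conj}{conj}

\title{Abundance of homology in real Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P25, 14N15, 57R20}

\begin{document}
\maketitle

\begin{flushright}
The hidden harmony is better than the visible one.\\
HERACLITUS (about 500 BC)
\end{flushright}

\section{Prophecies}

We show that real lines on real hypersurfaces of odd degree remain abundant when they come in families, and that the phenomenon extends to linear spaces of every odd dimension. Let $X\subset P^{n+1}$ be a generic real hypersurface of odd degree $3\le d\le 2n-1$. Its real and complex lines form manifolds $F_\R(X)$ and $F_\C(X)$ of real, respectively complex, dimension $\delta=2n-1-d$. Write $b_*$ for the total Betti number with coefficients in $\Z/2$. If $\delta$ is divisible by $4$, then, whatever the topology of $X$,
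\begin{equation}\label{bound}
b_*(F_\R(X))\ \ge\ d!!\,(d/2)^{\delta/2}.
\end{equation}
This is roughly the square root of $b_*(F_\C(X))$, and the exponent $\frac12$ is optimal. Namely, uniformly in such $n$ and $d$,
\begin{equation}\label{law}
\begin{aligned}
\log\min_X b_*(F_\R(X))&=n\log d+O(n),\\
\log b_*(F_\C(X))&=2n\log d+O(n).
\end{aligned}
\end{equation}
For lines on affine hypersurfaces, \eqref{law} holds with no condition on $\delta$ (Theorems \ref{lines} and \ref{sqrt}).

For $(2k-1)$-planes with any $k\ge2$, we assume that $d\ge5$ is odd and $n\ge C_kd^{2k}$. Then the total Betti number of the real variety is at least $(d/2)^{kn}$, and that of the complex one is at most $(C_kd)^{2kn}$. Here too a parity condition is imposed for projective hypersurfaces and none for affine ones (Corollary \ref{planes}).

The idea is to replace the signed count of real solutions by the \emph{signature} of the manifold of real solutions. It does not depend on $X$, it bounds the Betti numbers from below, and it turns out to be huge.

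For $\delta=0$, inequality \eqref{bound} is the theorem of Finashin--Kharlamov \cite{FK1} and Okonek--Teleman \cite{OT}. For $\delta>0$, Debarre and Manivel \cite{DM} proved that $F_\R(X)$ is nonempty. The closing question of \cite{FK1} is whether $b_*(F_\R(X))$ has a lower bound of the same logarithmic order as $b_*(F_\C(X))$. The earlier results known to us concern cubics. Krasnov \cite{K1,K2} studied $F_\R(X)$ for cubic threefolds and fourfolds, Kharlamov and R\u{a}sdeaconu \cite{KR} studied its maximality, and an exponential lower bound for $d=3$ can be read off from the Galkin--Shinder relation \cite{GS}. Beyond lines, abundance was proved in \cite{FK2} for $3$-planes, in the case when their number is finite.

Our results answer the question of \cite{FK1} for $\delta\equiv0\bmod4$, and its affine version for all $\delta$. They do not settle the projective case with $\delta\equiv2\bmod4$, nor the finite count of planes of dimension $\ge5$; see Section \ref{dark}.

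\section{Hidden Harmony}

\subsection{Orientation}
Throughout, $d=2m-1\ge3$ and $N=n+2\ge2k+2$. Let $G=G_{2k}(\R^N)$, let $\widetilde G$ be the Grassmannian of oriented subspaces, and let $S$ be the tautological bundle. The bundle $E=\Sym^dS^*$ has rank $R=\binom{d+2k-1}{d}$. An equation $f(z_0,\dots,z_{n+1})$ of $X$ gives a section $s_f$ of $E$. Its zero set $F^k_\R(X)$ consists of the real $(2k-1)$-planes in $X$, and $F^k_\C(X)$ is defined in the same way.

With $H=\{z_0=0\}$, the planes on the affine hypersurface $X\setminus H$ form the variety
$$A^k(X)=F^k(X)\setminus F^k(X\cap H).$$
For $k=1$ we drop the superscript. We call $X$ \emph{generic} if $s_f$ and $s_{f|H}$ are transverse to the zero sections over the complex Grassmannians. Since forms generate the bundles in question, this holds outside a proper algebraic subset.

We have $\det TG\cong(\det S)^N$ and $\det E\cong(\det S)^\nu$, where $\nu=\frac{dR}{2k}=\binom{d+2k-1}{2k}$. Suppose that
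\begin{equation}\label{parity}
n\equiv\binom{d+2k-1}{2k}\bmod2.
\end{equation}
Then an isomorphism $\det TG\cong\det E$, chosen once and for all, orients $F^k_\R(X)$ for every generic $X$. The dimension $2k(N-2k)-R$ is divisible by $4$, since $R\equiv2k\nu\bmod4$. So the signature $\sigma(F^k_\R(X))$ is defined, and
$$b_*(F^k_\R(X))\ge|\sigma(F^k_\R(X))|.$$
In dimension zero the signature is the signed number of points. For lines, $\nu=dm$ and $\delta=2(n-m)$, so \eqref{parity} means that $4\mid\delta$.

\subsection{Isotropic subspaces}
Denote by $\Res$ the coefficient of $(x_1\cdots x_r)^{-1}$ in a Laurent series. If $x_1,\dots,x_r$ are the Chern roots of the dual tautological bundle and $g$ is symmetric, then (see, for instance, \cite[\S2.3]{FK2})
\begin{equation}\label{grass}
\int_{G_r(\C^N)}g(x)=\frac1{r!}\Res\ g(x)\prod_{i\ne j}(x_i-x_j)\prod_jx_j^{-N}.
\end{equation}

Let $Z\subset G_k(\C^N)$ be the variety of subspaces isotropic for $Q=\sum z_i^2$. Let $U$ be its tautological bundle and $x_1,\dots,x_k$ the Chern roots of $U^*$. Taking real parts maps an isotropic subspace isomorphically onto an oriented $2k$-subspace of $\R^N$. This defines a fibration $\varpi\colon Z\to\widetilde G$ with fibre $SO(2k)/U(k)$, and $\varpi^*S$ is the real bundle underlying $U$. For $k=1$ it is the polar correspondence of \cite{FK1}. It gives a short proof of the following formula, which is of the same kind as those used in \cite{FK2}.

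\begin{lemma}\label{integral}
If $\gamma\in H^*(\widetilde G;\R)$ and $\varpi^*\gamma=g(x)$, then
$$\int_{\widetilde G}\gamma=\pm\frac2{k!}\Res\ g(x)\prod_{i<j}(x_i^2-x_j^2)^2\prod_jx_j^{1-N}.$$
\end{lemma}

\begin{proof}
The fibre of $\varpi$ has Euler characteristic $2^{k-1}$, and the vertical tangent bundle is $\Lambda^2U^*$. Hence
$$\int_{\widetilde G}\gamma=\pm2^{1-k}\int_Zg(x)\prod_{i<j}(x_i+x_j).$$
The variety $Z$ is the transverse zero set of the section $Q$ of $\Sym^2U^*$, so its class is $\prod_j2x_j\prod_{i<j}(x_i+x_j)$. Now apply \eqref{grass}.
\end{proof}

\subsection{The signature}
Over $Z$, the bundle $E\otimes\C$ is the sum of the bundles $\Sym^aU^*\otimes\Sym^b\bar U^*$ with $a+b=d$, and conjugation exchanges $a$ and $b$. As $d$ is odd, $\varpi^*E$ is the real bundle underlying the sum of the terms with $a>b$. The Chern roots of that sum are $w\cdot x$, where $w$ runs through the multiset
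$$\W=\{\alpha-\beta:\ \alpha,\beta\in\Z^k_{\ge0},\ \ |\alpha|+|\beta|=d,\ \ |\alpha|>|\beta|\}$$
of cardinality $R/2$. Put
\begin{align*}
\Phi(\theta)&=\prod_{w\in\W}\tan(w\cdot\theta)\prod_{j=1}^k\cot^N\theta_j,\\
D(\theta)&=\prod_{j=1}^k\tan2\theta_j\prod_{i<j}\tan^2(\theta_i-\theta_j)\tan^2(\theta_i+\theta_j),
\end{align*}
and $\Sigma_k(n,d)=\frac1{2^kk!}\,|\Res D\Phi|$.

\begin{proposition}\label{signature}
Under condition \eqref{parity}, $|\sigma(F^k_\R(X))|=\Sigma_k(n,d)$ for every generic $X$.
\end{proposition}

\begin{proof}
The preimage $\widetilde F\subset\widetilde G$ of $F^k_\R(X)$ is a double cover, is dual to $e(E)$, and has normal bundle $E$. By Hirzebruch's signature theorem \cite{H},
$$2\sigma(F^k_\R(X))=\sigma(\widetilde F)=\int_{\widetilde G}L(T\widetilde G)\,L(E)^{-1}e(E).$$
Over $Z$ we have $L(E)^{-1}e(E)=\pm\prod_{w\in\W}\tanh(w\cdot x)$. Put $\ell(x)=x/\tanh x$. From $T\widetilde G\oplus(S\otimes S)\cong S^{\oplus N}$ we get
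$$L(T\widetilde G)=\prod_j\frac{\ell(x_j)^N}{\ell(2x_j)}\ \prod_{i<j}\ell(x_i-x_j)^{-2}\,\ell(x_i+x_j)^{-2}.$$
Apply Lemma \ref{integral} and substitute $x=i\theta$, which multiplies the residue by a power of $i$.
\end{proof}

\section{Horn of Plenty}

\subsection{Lines on projective hypersurfaces}
For $k=1$ there is no cancellation in the residue. Let $T_j(t)=\tan(j\arctan t)$.

\begin{theorem}\label{lines}
Let $\delta=2n-1-d\ge0$ be divisible by $4$. Then $\Sigma_1(n,d)$ is the coefficient of $t^n$ in
$$\frac{T_1(t)\,T_3(t)\cdots T_d(t)}{1-t^4},$$
and for every generic real $X$,
$$b_*(F_\R(X))\ge\Sigma_1(n,d)\ge d!!\,(d/2)^{\delta/2}.$$
\end{theorem}

\begin{proof}
Here $\W=\{1,3,\dots,d\}$. For $t=\tan\theta$ we have $\frac12\tan2\theta\,d\theta=t\,dt/(1-t^4)$, which gives the first statement.

For odd $j$, the rational function $T_j$ is odd and behaves like $t/j$ at infinity. Its finite poles are $\pm\tan\alpha$, where $\alpha$ runs through the odd multiples of $\pi/2j$ in $(0,\pi/2)$. They are simple, with residues $-1/(j\cos^2\alpha)$. Therefore
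$$T_j(t)=\frac tj+\sum_\alpha\frac{2t}{j\sin^2\alpha\,(1-t^2\cot^2\alpha)},$$
and $T_j=jt+\cdots$ has nonnegative Taylor coefficients. For $\delta=0$ we obtain $d!!$.

Let $\delta\ge4$. Since $x\cot x$ decreases, $\cot(\pi/2d)\ge d/\sqrt3$. The term $\alpha=\pi/2d$ shows that the coefficient of $t^{1+\delta/2}$ in $T_d$ is at least
$$\frac{8d}{\pi^2}\Big(\frac d{\sqrt3}\Big)^{\delta/2}\ge d\Big(\frac d2\Big)^{\delta/2}.$$
Multiply it by the linear terms of $T_1,\dots,T_{d-2}$.
\end{proof}

For quintics of dimension $3,5,7$ the absolute values of the signature are $15$, $160$, $1583$.

\begin{remark}
The same proof, with $E$ replaced by a direct sum, applies to complete intersections of odd degrees $d_1\le\dots\le d_s$, $d_s\ge3$. If the variety of lines has dimension $\delta\ge0$ divisible by $4$, the bound is $d_1!!\cdots d_s!!\,(d_s/2)^{\delta/2}$.
\end{remark}

\subsection{Affine hypersurfaces}
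Exactly one of $X$ and $X\cap H$ satisfies \eqref{parity}. The next lemma shows that the affine variety detects the signature in either case.

\begin{lemma}\label{complement}
Let $M'\subset M$ be closed oriented manifolds of even dimensions, with $\dim M'<\dim M$. Let $b$ be the total real Betti number of $M\setminus M'$. Then $|\sigma(M')|\le b$ and $|\sigma(M)|\le2b$.
\end{lemma}

\begin{proof}
We start with linear algebra. Let $e$ be a nilpotent self-adjoint operator on a real space $V$ with a nondegenerate symmetric form. The subspace $\sum_j(\ker e^j\cap\im e^j)$ is isotropic, because $\ker e^i\perp\im e^j$ for $i\le j$. A Jordan block of size $l$ contributes $\lfloor l/2\rfloor$ to its dimension. Hence
\begin{equation}\label{jordan}
|\operatorname{sign}V|\le\dim\ker e.
\end{equation}

Split $M$ into a tubular neighborhood $T$ of $M'$ and the closure $W$ of its complement. Let $e$ be multiplication by the normal Euler class on $H^*(M';\R)$, and let $c=\dim\ker e$. By the Gysin sequence, $\partial W$ has total real Betti number $2c$. By the exact sequence of $(W,\partial W)$ and duality, this number is at most $2b$. So $c\le b$.

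The form $\int uv$ on $V=H^{\rm even}(M';\R)$ has signature $\sigma(M')$, and \eqref{jordan} gives $|\sigma(M')|\le c$.

Now let $4\mid\dim M$. By the Thom isomorphism, the form $\int e\,uv$ on $V$ has signature $\sigma(T)$. It is nondegenerate on $V/\ker(e|V)$, where $e$ acts with kernel of dimension at most $c$. Thus $|\sigma(T)|\le c$. By Novikov additivity, $|\sigma(M)|\le|\sigma(T)|+|\sigma(W)|\le2b$.
\end{proof}

\begin{corollary}\label{affine}
Let $n'$ be the one of $n$ and $n-1$ that satisfies \eqref{parity}. Then $b_*(A^k_\R(X))\ge\frac12\Sigma_k(n',d)$ for every generic $X$. In particular, for all odd $3\le d\le2n-1$,
$$b_*(A_\R(X))\ge\tfrac12\,d!!\,(d/2)^{2\lfloor\delta/4\rfloor}.$$
\end{corollary}

\begin{proof}
The preimages of $F^k_\R(X\cap H)\subset F^k_\R(X)$ in $\widetilde G$ are both orientable, and one of them has signature $\pm2\Sigma_k(n',d)$. Apply Lemma \ref{complement} to this pair. The complement is a double cover of $A^k_\R(X)$, so $b\le2b_*(A^k_\R(X))$ by the Gysin sequence modulo $2$.
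\end{proof}

\section{Austerity}

\subsection{Hypersurfaces with few lines}
Near the union of a hyperplane and a multiple imaginary quadric, the equations of the real lines become almost holomorphic. By Bertini's theorem there are real forms $g_1,g_3,\dots,g_d$, with $\deg g_j=j$, such that
$$Y=\{Q=g_1=g_3=\dots=g_d=0\}\subset P^{n+1}(\C)$$
and $Y\cap H$ are cut out transversally. Conjugation acts on $Y$ freely.

\begin{proposition}\label{model}
For every odd $3\le d\le2n-1$ there is a generic real $X$ with
$$F_\R(X)\cong Y/\conj,\qquad F_\R(X\cap H)\cong(Y\cap H)/\conj.$$
For this $X$, both $\log b_*(F_\R(X))$ and $\log b_*(A_\R(X))$ are at most $n\log d+O(n)$.
\end{proposition}

\begin{proof}
A real $2$-plane is of the form $\{\zeta v+\bar\zeta\bar v:\zeta\in\C\}$, with $Q(v)=0$ and $|v|^2=\frac12$. On it, $Q=|\zeta|^2$. A real form of degree $d$ on this plane is determined by the Fourier coefficients $c_1,c_3,\dots,c_d$ of its restriction to $|\zeta|=1$. Take
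$$f_\varepsilon=\sum_{j=1,3,\dots,d}\varepsilon^j\,Q^{(d-j)/2}g_j.$$
The form $g_j$ has no frequencies above $j$, and its coefficient at $\zeta^j$ is $g_j(v)$. So for $f_\varepsilon$,
$$\varepsilon^{-j}c_j=g_j(v)+\varepsilon^2r_j(v,\bar v,\varepsilon)$$
with polynomials $r_j$.

Thus, after the automorphism $c_j\mapsto\varepsilon^{-j}c_j$ of $E$, the sections $s_{f_\varepsilon}$ converge in $C^1$ to a transverse section with zero set $Y/\conj$. The same holds in $H$. Fix a small $\varepsilon\ne0$ and perturb $f_\varepsilon$ slightly to make it generic. This gives the required $X$.

Put $\phi(u)=u/(1+u)$, and note that $|\phi(u)|\le1$ for $|u|\le\frac12$. We have
$$\chi(Y)=\Res\ \phi(u)^{-N}\phi(2u)\,\phi(u)\phi(3u)\cdots\phi(du).$$
Cauchy's estimate on $|u|=1/2d$ gives $|\chi(Y)|\le(1+2d)^N$. By the Lefschetz theorem, $b_*(Y)\le|\chi(Y)|+2n$. By the Cartan--Leray spectral sequence, each Betti number of $Y/\conj$ is at most $b_*(Y)$. The same applies to $Y\cap H$. Finally, $b_*(A_\R(X))\le b_*(F_\R(X))+b_*(F_\R(X\cap H))$.
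\end{proof}

For cubic fourfolds $Y$ is a $K3$ surface, in agreement with $\Sigma_1(4,3)=8$. For $\delta=0$ the construction gives exactly $d!!$ real lines. Brazelton \cite{B} found a quintic threefold with $15$ real lines by a certified computation.

\subsection{Complex Betti numbers}

\begin{proposition}\label{upper}
Fix $k$. If $X$ is generic and $F^k_\C(X)\ne\varnothing$, then $\log b_*(F^k_\C(X))$ and $\log b_*(A^k_\C(X))$ are at most $2kn\log d+O(n)$.
\end{proposition}

\begin{proof}
Let $r=2k$, and let $F_l$ be the intersection of $F^k_\C(X)$ with $l$ general Pl\"ucker hyperplanes. The Lefschetz theorem and Poincar\'e duality give
$$b_*(F_l)\le|\chi(F_l)|+4b_*(F_{l+1}).$$
By \eqref{grass},
\begin{equation}\label{euler}
\chi(F_l)=\frac1{r!}\Res\ \phi\Big(\sum_ju_j\Big)^l\prod_{i\ne j}\phi(u_i-u_j)\prod_{|\alpha|=d}\phi(\alpha\cdot u)\prod_j\phi(u_j)^{-N},
\end{equation}
where $\alpha\in\Z^r_{\ge0}$. Cauchy's estimate on $|u_j|=1/2rd$ gives $|\chi(F_l)|\le(1+2rd)^{rN}$. Since $F_l$ is empty for $l>rN$, and $d\le R\le rN$, the bound for $F^k_\C(X)$ follows. For $A^k_\C(X)$, add the bounds for $X$ and $X\cap H$.
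\end{proof}

\begin{proposition}\label{lower}
There is an absolute constant $d_0$ such that, for odd $d_0\le d\le2n-1$ and generic $X$, the Euler characteristics of $F_\C(X)$ and $A_\C(X)$ are at least $\frac12\big(\frac{d-3}2\big)^{2n}$.
\end{proposition}

\begin{proof}
In \eqref{euler} take $r=2$, $l=0$, and substitute $u_1=-x/(1+x)$, $u_2=-y/(1+y)$. Put $p=x+y$ and $q=xy$. For a symmetric series $g$, let $\langle g\rangle$ be the coefficient of $q^{n+1}$ in $-\frac12(x-y)^2g$, expanded in the monomials in $x,y$. This is the coefficient of the Schur polynomial $q^n$ in the Schur expansion of $g$. The substitution gives
$$\chi(F_\C(X))=\langle B\Pi\rangle,\qquad\chi(A_\C(X))=\langle(1-q)B\Pi\rangle,$$
where
\begin{align*}
\Pi&=\prod_{j=0}^d\frac{jx+(d-j)y+dq}{1-(j-1)x-(d-j-1)y-(d-1)q},\\
B&=\frac1{(1+p+q)^2(1+2x+q)(1+2y+q)}.
\end{align*}

Write $g\succeq g'$ if $g-g'$ has nonnegative Schur coefficients. Products of series that are $\succeq0$ are $\succeq0$, and $p^2\succeq q$.

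Pair the factors $j$ and $d-j$ of $\Pi$. For $j=0$ we get
$$\frac{d^2q}{(1-(d-1)x)(1-(d-1)y)}\succeq d^2q.$$
For $0<j<d/2$, put $c=d-2j$ and $M=(j-1)p+(d-1)q$. The numerator of the pair is
$$(jp+dq)^2+cp(jp+dq)+c^2q\ \succeq\ \big(j(d-j)+c^2\big)q\ \succeq\ d^2q/4.$$
The inverse of its denominator is
$$\frac1{(1-M-cx)(1-M-cy)}=\sum_{i\ge0}\frac{c^i\,h_i(x,y)}{(1-M)^{i+2}}\succeq1,$$
where $h_i$ are the complete symmetric polynomials.

Let $\beta=(d-3)/2$. For $j=(d-1)/2$ we have $(1-\beta p)/(1-M)\succeq1$. Therefore $(1-\beta p)\Pi\succeq(d^2q/4)^m$. This implies both
$$\Pi\succeq(d^2q/4)^m(\beta p)^{2(n-m)}\succeq\beta^{2n}q^n\qquad\text{and}\qquad\Pi\succeq\beta p\,\Pi.$$
Hence $\langle\Pi\rangle\ge\beta^{2n}$ and $0\le\langle p^iq^j\Pi\rangle\le\beta^{-i-2j}\langle\Pi\rangle$.

Now $B$ and $(1-q)B$ are convergent power series in $p,q$ with constant term $1$, and they depend on neither $n$ nor $d$. So both Euler characteristics equal $(1+O(1/d))\langle\Pi\rangle$, uniformly in $n$.
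\end{proof}

\subsection{The square root law}

\begin{theorem}\label{sqrt}
Let $3\le d\le2n-1$ be odd. Let $V=A$, or let $V=F$ and $4\mid\delta$. Then, with absolute implied constants and with $X$ ranging over generic real hypersurfaces,
$$\log\min_Xb_*(V_\R(X))=n\log d+O(n),\qquad\log b_*(V_\C(X))=2n\log d+O(n).$$
The ratio of these logarithms is bounded below by an absolute positive constant. It tends to $\frac12$ as $d\to\infty$, uniformly in $n$.
\end{theorem}

\begin{proof}
We have $\log d!!=m\log d+O(m)$ and $\delta/2=n-m$. So the first formula follows from Theorem \ref{lines}, Corollary \ref{affine} and Proposition \ref{model}. The second follows from Propositions \ref{upper} and \ref{lower}; for $d<d_0$ its lower half only requires $V_\C(X)\ne\varnothing$.

These formulas give the limit of the ratio. For each fixed $d$, the lower bounds of Theorem \ref{lines} and Corollary \ref{affine} exceed $1$ and grow exponentially in $n$. This gives the positive constant.
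\end{proof}

\section{Ascension}

\subsection{Planes of any odd dimension}
Fix $k\ge2$. Unless stated otherwise, all constants in this section depend only on $k$. The terms of the residue now have different signs, and we evaluate it by the saddle point method.

\begin{theorem}\label{asymptotics}
Let $d\ge5$ be odd, let \eqref{parity} hold, and let $n/d^{2k}\to\infty$. Then
$$\log\Sigma_k(n,d)=kn\log\cot\frac\pi{2d}+o(n).$$
\end{theorem}

Since $\cot(\pi/2d)\ge d/\sqrt3$, Proposition \ref{signature}, Corollary \ref{affine} and Proposition \ref{upper} turn this into the following statement.

\begin{corollary}\label{planes}
There is a constant $C_k$ with the following property. For every odd $d\ge5$, every $n\ge C_kd^{2k}$ and every generic real $X\subset P^{n+1}$ of degree $d$,
$$b_*(A^k_\R(X))\ge(d/2)^{kn},\qquad b_*(A^k_\C(X))\le(C_kd)^{2kn}.$$
Under condition \eqref{parity}, the same inequalities hold for $F^k$. \qed
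\end{corollary}

Up to the constant, this is the range in which $F^k_\C(X)$ has ample anticanonical bundle, since that bundle is $\mathcal O(N-\nu)$.

\subsection{A model integral}
Call $h(w)=\sum_jw_j$ the \emph{height} of $w\in\W$. It is an odd number between $1$ and $d$, and each height occurs $O(d^{2k-2})$ times. Also $\sum_j|w_j|\le d$. The weights of height $d$ form the set $\W_d=\{w\in\Z^k_{\ge0}:|w|=d\}$; let $M$ be its cardinality. For $y\in\R^k$ put
$$u_w=\frac{w\cdot y}{d\sqrt M},\qquad\psi_d(y)=\prod_{w\in\W_d}\frac{e^{iu_w}}{1+iu_w},\qquad\Delta(y)=\prod_{i<j}(y_i-y_j).$$

\begin{lemma}\label{positive}
\begin{enumerate}
\item For each $d\ge5$, the function $\Delta^2\psi_d$ is integrable over $\R^k$, and its integral is positive.
\item As $d\to\infty$, the functions $\Delta^2\psi_d$ have a common integrable majorant, and $\psi_d$ converges pointwise to a positive function.
\end{enumerate}
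\end{lemma}

To prove positivity we interpret the integral as a Duistermaat--Heckman density, as is customary in nonabelian localization \cite{JK}.

\begin{proof}
(1) Here constants may depend on $d$. For $i<j$, the $d-1\ge4$ forms $ly_i+(d-l)y_j$ with $0<l<d$ are pairwise independent. So at each point all but at most one of them have modulus $\ge c\max(|y_i|,|y_j|)$. Using also the forms $dy_i$, we get
$$\Delta^2|\psi_d|\le C\prod_i(1+|y_i|)^{-1}\prod_{i<j}(1+|y_i|+|y_j|)^{-1}\le C\prod_i(1+|y_i|)^{-3/2}.$$

Give $\Sym^d\C^k$ a $U(k)$-invariant Hermitian product, and let matrices act on it by derivations. Define a map $\mu$ from this space to the Hermitian $k\times k$ matrices by
$$\tr(\mu(v)\xi)=\frac{(\xi v,v)}{d\sqrt M}.$$
Let $v$ be a standard complex Gaussian vector, and let $\xi$ be Hermitian with eigenvalues $y$. Then $e^{-i\tr(\mu(v)\xi)}$ has expectation $\prod_{w\in\W_d}(1+iu_w)^{-1}$. By Weyl's integration formula and the estimate above, this is an integrable function of $\xi$. So $\mu(v)$ has a continuous density.

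We have $\sum_{w\in\W_d}u_w=\lambda\tr\xi$ with $\lambda=\sqrt M/k$. By Fourier inversion, $\int\Delta^2\psi_d$ is a positive multiple of the density at $\lambda I$. It therefore suffices to find a point of $\mu^{-1}(\lambda I)$ at which $\mu$ is a submersion.

Take $v_0=e_1^d+\dots+e_k^d$. Then $\xi v_0=d\sum\xi_{ij}e_ie_j^{d-1}$, and the monomials in this sum are distinct, hence orthogonal. So $\mu(v_0)$ is a positive scalar matrix, and $\xi v_0\ne0$ for $\xi\ne0$. The latter means that $\mu$ is a submersion at $v_0$. A suitable multiple of $v_0$ is the required point.

(2) For fixed $y$ we have $\log\psi_d=-\frac12\sum u_w^2+O(M^{-1/2})$. The sum tends to the mean of $(t\cdot y)^2$ over the standard simplex.

If $|y_j|=\|y\|_\infty$, then each $w\in\W_d$ with $w_j\ge3d/4$ satisfies $|w\cdot y|\ge d\|y\|_\infty/2$. There are at least $cM$ such $w$, so
$$|\psi_d(y)|\le\big(1+\|y\|_\infty^2/4M\big)^{-cM/2}.$$
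The right side decreases as $M$ grows, and it is integrable against $\Delta^2$ for large $M$.
\end{proof}

\subsection{Proof of Theorem \ref{asymptotics}}
Consider a sequence of pairs $(n,d)$ as in the theorem. Passing to subsequences, we may assume that $d$ is constant or tends to infinity. Since $M\le R=O(N^{1-1/2k})$, we have $R\log N=o(N)$. Thus a product of $O(R)$ factors lying between $N^{-C}$ and $N^C$ is $e^{o(N)}$.

\smallskip\noindent\emph{The saddle point.}
Put $\kappa=\pi/2d$, $\one=(1,\dots,1)$ and $a=\kappa(1-\eta)$, where $0<\eta\le\frac12$. Then
$$\frac{\partial}{\partial a}\log\Phi(a\one)=\frac{2dM}{\sin\pi\eta}+\sum_{w\notin\W_d}\frac{2h(w)}{\sin2h(w)a}-\frac{2kN}{\sin2a}.$$
For $0<h<d$ we have
\begin{equation}\label{sine}
\sin2ha\ge c\min(h,d-h)/d.
\end{equation}
So the middle sum is $O(Rd^2)=o(Nd)$, while the last term is of exact order $Nd$. Hence the derivative vanishes at some $\eta\asymp M/N$, which we now fix. As $\Phi$ is symmetric, $a\one$ is a critical point of $\Phi$.

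\smallskip\noindent\emph{The contour.}
Let $\Gamma$ be the boundary of the rectangle $|\operatorname{Re}\theta|\le a$, $|\operatorname{Im}\theta|\le2a$. Since $da<\pi/2$, the only poles of $D\Phi$ in the product of $k$ such rectangles are $\theta_j=0$. So
$$\Res D\Phi=(2\pi i)^{-k}\int_{\Gamma^k}D\Phi\,d\theta.$$
We have $a\le\pi/10$ and
$$|\cot(x+is)|^2=1+\frac{\cos2x}{\sin^2x+\sinh^2s}.$$
On the horizontal sides this gives $|\cot\theta|\le\coth2a\le\frac23\cot a$. On the vertical sides it gives
\begin{equation}\label{gauss}
|\cot(\pm a+is)|\le e^{-cs^2/a^2}\cot a.
\end{equation}
On all of $\Gamma^k$ the function $D$ is bounded, and $|\tan(w\cdot\theta)|\le1/\cos da=O(N)$. So the part of $\Gamma^k$ where some $\theta_j$ lies on a horizontal side contributes at most
\begin{equation}\label{error}
(2/3)^Ne^{o(N)}\cot^{kN}a.
\end{equation}

The rest of $\Gamma^k$ consists of $2^k$ boxes, and their contributions are equal. Indeed, changing the sign of one $\theta_j$ permutes the forms $\pm w\cdot\theta$. It therefore multiplies $\prod\tan(w\cdot\theta)$ and $\prod(w\cdot\theta)$ by the same sign. The latter product is the Pfaffian of the infinitesimal rotation $\theta$ acting on $\Sym^d\R^{2k}$. A reflection acts there with determinant $(-1)^\nu$, so the sign is $(-1)^\nu$. By \eqref{parity}, $\Phi$ is even in each variable. As $D$ is odd in each variable, the form $D\Phi\,d\theta$ is invariant.

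\smallskip\noindent\emph{The main term.}
Consider the box $\theta=a\one+is$, $\|s\|_\infty\le2a$, and put $s=-\kappa\eta\,y/\sqrt M$. In the coordinates $y$ these boxes exhaust $\R^k$. For $w\in\W_d$,
$$\frac\pi2-w\cdot\theta=\frac{\pi\eta}2(1+iu_w).$$
Hence $\Phi(\theta)=\Phi(a\one)\,\psi_d(y)\,\Psi(s)$, where
\begin{align*}
\Psi(s)&=\frac{\Omega(\theta)}{\Omega(a\one)}\prod_j\Big(\frac{\cot\theta_j}{\cot a}\Big)^N\prod_{w\in\W_d}e^{-iu_w},\\
\Omega(\theta)&=\prod_{w\in\W}\tan(w\cdot\theta)\prod_{w\in\W_d}\Big(\frac\pi2-w\cdot\theta\Big).
\end{align*}

On the box, $\operatorname{Re}(w\cdot\theta)=h(w)a$ lies in $(0,\pi/2)$, and $|\operatorname{Im}(w\cdot\theta)|\le\pi$. So $\Omega$ has neither zeros nor poles there. We estimate the second derivatives of $\log\Omega$.

The function $(\frac\pi2-u)\tan u$ is holomorphic and nonzero near the rectangle $[\frac\pi4,\frac\pi2]+i[-\pi,\pi]$. So each $w\in\W_d$ contributes $O(d^2)$. For the other weights use $(\log\tan u)''=-4\cos2u/\sin^22u$, the inequality $|\sin2u|\ge|\sin(2\operatorname{Re}u)|$, and \eqref{sine}. Altogether, the second derivatives of $\log\Omega$ on the box are
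$$O\Big(Md^2+\sum_{0<h<d}\frac{d^{2k-2}\,d^4}{\min(h,d-h)^2}\Big)=O(d^{2k+2})=o(N/a^2).$$

The first derivatives of $\log\Omega$ at $a\one$ are real, so the linear term in $s$ is purely imaginary. Together with \eqref{gauss}, this shows that eventually $|\Psi|\le1$ on the whole box.

Both $\Phi$ and $\psi_d$ are critical at $s=0$, and hence so is $\Psi$. The second derivatives of $\log\Psi$ are $O(N/a^2)$. Therefore
$$\log\Psi=O(N|s|^2/a^2)=O(M|y|^2/N),$$
and $\Psi\to1$ for each fixed $y$.

Finally, $D(\theta)=\pm(\tan2a)^{k^2}\Delta(s)^2\rho(s)$, where $\rho$ is uniformly bounded on the box and tends to $1$ as $s/a\to0$. So the integral over the box has modulus
$$\Big(\frac{\kappa\eta\tan2a}{\sqrt M}\Big)^{k^2}\,\Phi(a\one)\ \Big|\int\Delta(y)^2\psi_d(y)\,\Psi\rho\ dy\Big|.$$
By Lemma \ref{positive} and dominated convergence, the last integral has a positive limit. The factor in front of it is $e^{o(N)}\cot^{kN}a$, which dominates \eqref{error}. It remains to note that
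$$kN\log\cot a=kN\log\cot\kappa+O(N\eta)=kn\log\cot\kappa+o(n).\qed$$

\section{Dark Matter}\label{dark}

\subsection{The other parity}
When $\delta\equiv2\bmod4$, the manifold $F_\R(X)$ has no signature, and Corollary \ref{affine} only bounds the Betti numbers of its open part $A_\R(X)$. For cubics this is the case of odd $n$. There the relation of \cite{GS} gives $\chi(F_\R(X))=\frac12\chi(X(\C))$, so abundance holds. For $d\ge5$ we have neither a proof nor a counterexample. Can the real lines on a generic real quintic fourfold form a single real projective plane?

\subsection{The exact minimum}
For $4\mid\delta$, the minimum of $b_*(F_\R(X))$ lies between $\frac12|\sigma(Y)|$ and $b_*(Y/\conj)$. Theorem \ref{sqrt} determines it up to a factor $e^{O(n)}$. Other Pontryagin numbers are unlikely to close the gap, since only multiples of the signature are universally bounded in terms of Betti numbers \cite{Ko}. How far from extremal are the hypersurfaces of Proposition \ref{model}?

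\subsection{Planes near the threshold}
The variety $F^k_\C(X)$ is nonempty already when $n$ is of order $d^{2k-1}$, one power of $d$ below the range of Corollary \ref{planes}. In the gap, the weights of small height spoil our estimate $|\Psi|\le1$. The gap contains the finite counts proposed in \cite{FK2}. Does $\log\Sigma_k(n,d)=kn\log d+O(n)$ hold whenever \eqref{parity} is satisfied and the expected dimension is nonnegative?

\end{document}
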